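# The small-amplitude multifractal spectrum of the disordered XXZ spin chain in the thermodynamic limit

Claude

*Autonomous unpublished manuscript*

## Abstract

Numerical studies suggest that mid-spectrum eigenstates of the disordered XXZ chain approach random-matrix statistics over most of the delocalized phase. We prove that for the small eigenstate coefficients this is false at every disorder strength. Every mid-spectrum eigenstate of a chain of length $L$ has exponentially many intensities below $e^{-cL^2}$, so the typical exponent $\tau_q$ diverges for all $q<0$. We also determine the limiting multifractal spectrum of the energy-averaged intensities exactly, and show that it bounds the spectrum of typical eigenstates from below. It leaves its maximum with slope $-6J^2/(4W^2+3J_z^2)$ and tends to a positive plateau, fixed by the ground-state energy at given magnetization. For the Heisenberg chain with $W>3J/2$, the coefficient distribution of typical eigenstates stays non-Gaussian in the limit. No assumption about thermalization, localization or level statistics is used.

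## I. Introduction

At an Anderson transition eigenfunctions are multifractal. Among their $\mathcal N$ intensities, about $\mathcal N^{f(\alpha)}$ are of size $\mathcal N^{-\alpha}$, with a nontrivial spectrum $f(\alpha)$ [1]. The ergodic reference is the Gaussian orthogonal ensemble (GOE). There $f(\alpha)=(3-\alpha)/2$ for $\alpha>1$, and a typical vector has no intensity with $\alpha>3$.

The many-body version of this question is usually posed for the disordered XXZ chain [2]. Luitz, Khaymovich and Bar Lev [3] computed its coefficient distributions, moments and multifractal spectrum for up to 24 spins. They reported a flow to the GOE values for $W\lesssim2.2$, including for negative moments. At $W=2.6$ they found a spectrum consistent with multifractality and with the symmetry $f(\alpha)=f(2-\alpha)+\alpha-1$ of Ref. [4]. Finite-size effects left the thermodynamic limit undecided.

Other numerical work finds unit fractal dimensions for positive moments at weak disorder [5], and non-Gaussian coefficients in chaotic chains [6–8]. Haque, McClarty and Khaymovich [8] traced an excess of small coefficients to orthogonality with the states at the spectral edges. Kota and Sahu [9] modeled such corrections by a bivariate Gaussian for the diagonal energy and the eigenenergy. The rigorous results that we know concern other regimes or quantities:

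- upper bounds on fractal dimensions, which become trivial at infinite temperature [10];
- deviations from maximal entanglement [11];
- a central limit theorem and concentration bounds for the energy of product states [12,13].

Decay as $e^{-cL^2}$ is familiar from the emptiness formation probability of clean ground states [14], which are themselves multifractal [15].

In this work we take the thermodynamic limit rigorously for the small-amplitude side of the three diagnostics of Ref. [3]. Theorem 1 treats the distribution, Theorem 2 the moments, and Theorem 3 the multifractal spectrum. We find that neither the GOE spectrum nor a fully symmetric spectrum is attained at any disorder strength.

## II. Model

We consider

$$
H=\sum_{i=1}^{L-1}\Big[\frac J2\big(S_i^+S_{i+1}^-+S_i^-S_{i+1}^+\big)+J_zS_i^zS_{i+1}^z\Big]+\sum_{i=1}^Lh_iS_i^z, \tag{1}
$$

with $J,J_z>0$ and independent fields $h_i$, uniform in $[-W,W]$, where $W\ge0$. The Heisenberg chain has $J=J_z=1$. Rotating every second spin about $z$ changes the sign of $J$ and preserves all intensities. We put $M=J/2+J_z/4+W/2$, so that $\|H\|\le ML$.

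We take $L$ even and work at zero magnetization, where $\mathcal N=\binom{L}{L/2}$. The states $|n\rangle$ are spin configurations $\sigma_i=\pm1$, and $|\beta\rangle$ is any orthonormal eigenbasis, with energies $E_\beta$. "Almost surely" refers to the sequence of fields. Define

$$
\mu_n(A)=\sum_{E_\beta\in A}|\langle n|\beta\rangle|^2,\qquad Z_n(b)=\langle n|e^{-bH}|n\rangle .
$$

We also use $Z_n$ for configurations of nonzero magnetization. The mean and variance of $\mu_n$ are

$$
E_n=\frac12\sum_ih_i\sigma_i+\frac{J_z}4\sum_i\sigma_i\sigma_{i+1},\qquad V_n=\frac{J^2}8\sum_i(1-\sigma_i\sigma_{i+1}).
$$

Two constants govern the results. The first is

$$
\kappa=\frac{v_o}{v_d}=\frac{6J^2}{4W^2+3J_z^2},\qquad v_o=\frac{J^2}8,\quad v_d=\frac{W^2}{12}+\frac{J_z^2}{16}. \tag{2}
$$

For the second, let $g(r)$ be the ground-state energy per site at density $r$ of up spins (Lemma A3). Let $s(r)=-r\log_2r-(1-r)\log_2(1-r)$. Then

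$$
f_\infty=\inf_{\lambda\ge0}\max_{0\le r\le1}\big[s(r)+\lambda g(r)\big]=\sup\Big\{\int s\,d\pi:\ \int g\,d\pi\ge0\Big\}, \tag{3}
$$

where $\pi$ ranges over probability measures on $[0,1]$. The two forms agree by convex duality, since $g(0)=J_z/4>0$.

The Néel state gives $g(1/2)<0$, so $f_\infty<1$. Lemma A3 gives the explicit lower bound

$$
f_\infty\ge s(r_0)>0,\qquad (J+J_z)r_0+Wr_0(1-r_0)=J_z/4,\quad 0<r_0<\tfrac12 . \tag{4}
$$

For the Heisenberg chain, Eqs. (2) and (4) give:

| $W$ | 0 | 1.0 | 1.8 | 2.2 | 2.6 | 3.0 |
|---|---|---|---|---|---|---|
| $\kappa$ | 2 | 0.857 | 0.376 | 0.268 | 0.200 | 0.154 |
| $f_\infty\ge$ | 0.54 | 0.42 | 0.35 | 0.33 | 0.31 | 0.29 |

Infinite temperature corresponds to zero energy density. For any $\delta>0$, all but an exponentially small fraction of the levels lie in $[-\delta L,\delta L]$ (Lemma A2). To *cut* a bond means to delete both of its exchange terms.

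## III. Results

### A. Distributions of eigenstate coefficients

For Gaussian coefficients, the fraction with $\mathcal N|\langle n|\beta\rangle|^2\le y$ is less than $\sqrt y$. The following bound makes one consequence of the picture in Ref. [9] rigorous for Eq. (1).

**Theorem 1.** *Fix $\varepsilon,\eta>0$. For every sufficiently small $y>0$, almost surely for all large $L$, all but a fraction $\eta$ of the eigenstates have at least $y^{\kappa+\varepsilon}\mathcal N$ coefficients with $\mathcal N|\langle n|\beta\rangle|^2\le y$.*

When $\kappa<1/2$, the distribution therefore cannot converge to a Gaussian. For the Heisenberg chain this condition is $W>3/2$.

*Proof.* We first show that, for uniformly chosen $n$, the variable $E_n/\sqrt L$ is asymptotically centered normal with variance $v_d$, and $V_n=v_oL+O(\sqrt L)$ in probability.

For independent spins, $E_n$ is a martingale with bounded increments $\sigma_i(h_i/2+J_z\sigma_{i-1}/4)$. Its conditional variances sum to $v_dL+o(L)$, so the martingale central limit theorem applies. The claim for $V_n$ is immediate.

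To obtain a uniform configuration of zero magnetization, flip the required $O(\sqrt L)$ majority spins, chosen at random. The energy change of one flip is bounded, and its mean over the majority sites is $o(1)$. The expected number of adjacent flipped pairs is $O(1)$. Hence $E_n$ changes by $o(\sqrt L)$ and $V_n$ by $O(\sqrt L)$, in probability.

The density of states is the average of $\mu_n$ over $n$, and $V_n\le J^2L/4$. By Chebyshev's inequality we can fix $u$ such that at most $\eta\mathcal N/2$ levels exceed $u\sqrt L$. For large $z$ let

$$
D=\{n:\ E_n\ge z\sqrt{v_dL},\ \ V_n\le v_oL+L^{2/3}\}.
$$

Then $|D|/\mathcal N$ tends to the standard normal tail $Q(z)$. Take $b=(z\sqrt{v_d}-u)/(v_o\sqrt L)$ in Eq. (A3). For $n\in D$ and large $L$,

$$
\mu_n\big((-\infty,u\sqrt L]\big)\le e^{bu\sqrt L}Z_n(b)\le2m,\qquad m=e^{-(z\sqrt{v_d}-u)^2/2v_o}.
$$

Sum over $n\in D$ and apply Markov's inequality. Among the eigenstates below $u\sqrt L$, at most $\eta\mathcal N/2$ have a $D$-average of $\mathcal N|\langle n|\beta\rangle|^2$ above $4m/\eta$. Each of the others has $\mathcal N|\langle n|\beta\rangle|^2\le y:=8m/\eta$ on at least half of $D$.

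As $z\to\infty$ we have $\ln y\sim-z^2/2\kappa$ and $\ln Q(z)\sim-z^2/2$. Thus $Q(z)/3\ge y^{\kappa+\varepsilon}$ for large $z$. ∎

### B. Moments of the distributions

The generalized inverse participation ratios and their typical exponents are

$$
I_q^\beta=\sum_n|\langle n|\beta\rangle|^{2q},\qquad \tau_q^{\rm typ}(\mathcal N)=-\frac{\langle\ln I_q^\beta\rangle}{\ln\mathcal N}.
$$

The average is over disorder and over eigenstates near zero energy, for example the 50 nearest ones. The GOE limit is $q-1$ for $q>-1/2$ and $3q$ otherwise [3].

Magnetization conservation prevents this limit for $q<0$. If large regions of a configuration are strongly polarized, its energy can be lowered to zero only by moving an extensive amount of magnetization over a macroscopic distance. That takes of order $L^2$ exchanges.

**Theorem 2.** *For every $\varepsilon>0$ there are $\gamma,c>0$ such that, almost surely for all large $L$, at least $\mathcal N^{f_\infty-\varepsilon}$ configurations $n$ satisfy*

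$$
\mu_n\big((-\infty,\gamma L]\big)\le e^{-cL^2}. \tag{5}
$$

*In particular, every eigenstate with $E_\beta\le\gamma L$ has intensity at most $e^{-cL^2}$ on all of them.*

*Proof.* In the second form of Eq. (3), add a small mass at $r=0$ to a nearly optimal $\pi$, making the constraint strict. Then discretize $\pi$ and symmetrize it under $r\to1-r$, which preserves $s$ and $g$. This gives densities $r_1,\dots,r_k$ with

$$
\frac1k\sum_js(r_j)>f_\infty-\varepsilon,\qquad \frac1k\sum_jg(r_j)=:4\gamma>0,\qquad\frac1k\sum_jr_j=\frac12 .
$$

Divide the chain into $k$ consecutive blocks $B_j$ of length $L/k+O(1)$. Choose admissible integers $\nu_j=r_jL/k+O(1)$ with sum $L/2$. By Stirling's formula, at least $\mathcal N^{f_\infty-\varepsilon}$ configurations have $\nu_j$ up spins in each $B_j$. Fix one of them, $n$.

For another configuration $m$, let $\Delta_x(m)$ be the number of up spins of $m$ in $[1,x]$ minus that of $n$. Put

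$$
d(m)=\sum_x|\Delta_x(m)|.
$$

One exchange changes $d$ by exactly one. Also $\Delta_0=\Delta_L=0$ and $|\Delta_{x+1}-\Delta_x|\le1$, so $d(m)\ge\max_x\Delta_x(m)^2$.

Let $P$ project on the configurations with $d\le R:=\lfloor\eta^2L^2\rfloor$. In each of these, block $B_j$ contains a number of up spins within $2\eta L$ of $\nu_j$.

Cutting the bonds between blocks changes $H$ by at most $kM$ in norm, and the cut Hamiltonian conserves each block magnetization. Lemma A3, with its Lipschitz constant $C_1$, gives

$$
PHP\ge\big(4\gamma L-2kC_1\eta L-o(L)\big)P\ge2\gamma L\,P
$$

for small fixed $\eta$ and large $L$.

Put $T=ML-H\ge0$. Then $0\le PTP\le(M-2\gamma)L$. The vector $T^j|n\rangle$ is supported on $d\le j$, so $T^R|n\rangle=(PTP)^R|n\rangle$. Therefore

$$
[(M-\gamma)L]^{2R}\,\mu_n\big((-\infty,\gamma L]\big)\le\big\|T^R|n\rangle\big\|^2\le[(M-2\gamma)L]^{2R}.
$$

The weight is thus at most $e^{-2\gamma R/M}$, which proves Eq. (5). ∎

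The last step is a Combes–Thomas type estimate [16] in the distance $d$. The same proof works at any energy density $e<J_z/4$, with $g$ replaced by $g-e$.

**Corollary.** *For every $W\ge0$ there is $c'>0$ such that $\tau_q^{\rm typ}(\mathcal N)\le-c'|q|L$ for all $q<0$ and all large $L$.*

*Proof.* For $q<0$ we always have $I_q^\beta\ge1$. With probability tending to one, Eq. (5) gives $\ln I_q^\beta\ge c|q|L^2$ for every eigenstate in the average. Divide by $\ln\mathcal N\le L\ln2$. ∎

By Jensen's inequality the averaged exponent $-\ln\langle I_q^\beta\rangle/\ln\mathcal N$ diverges too.

In terms of moments, the symmetry of Ref. [4] says that $\tau_q-q+1$ is invariant under $q\to1-q$. For $q>1$, however, $\tau_q$ lies in $[0,q-1]$ while $\tau_{1-q}=-\infty$. The symmetry therefore cannot hold over the full range at any $W$.

### C. Multifractal spectrum

We define the wavefunction envelope by averaging over an energy window:

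$$
p_\delta(n)=\frac{\mu_n([-\delta L,\delta L])}{\#\{\beta:|E_\beta|\le\delta L\}} .
$$

The denominator is $(1-o(1))\mathcal N$. We count intensities cumulatively, that is, all those at most $\mathcal N^{-\alpha}$. For GOE vectors this count has the usual exponent $(3-\alpha)/2$ for $1<\alpha<3$.

For $t\ge0$ and $\alpha>1$, put

$$
\Psi(t,b)=\lim_{L\to\infty}\frac1L\ln\sum_{n\in\{\pm1\}^L}Z_n(b)^{-t},\qquad
F(\alpha)=\sup_{b\in\mathbb R}\inf_{t\ge0}\Big[\frac{\Psi(t,b)}{\ln2}-t(\alpha-1)\Big]. \tag{6}
$$

The function $F$ is nonincreasing, so it is continuous at all but countably many points.

**Theorem 3.** *The limit $\Psi$ exists almost surely and is deterministic. In (i) and (ii), let $\alpha>1$ be a continuity point of $F$.*

*(i) Almost surely,*

$$
\lim_{\delta\to0}\ \lim_{L\to\infty}\frac{\ln\#\{n:p_\delta(n)\le\mathcal N^{-\alpha}\}}{\ln\mathcal N}=F(\alpha), \tag{7}
$$

*where the inner limit may be taken as either $\liminf$ or $\limsup$.*

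*(ii) For every $\varepsilon>0$, almost surely for large $L$, all but an exponentially small fraction of the eigenstates have at least $\mathcal N^{F(\alpha)-\varepsilon}$ intensities not exceeding $\mathcal N^{-\alpha}$.*

*(iii) As $\alpha\downarrow1$, $\;F(\alpha)=1-\kappa(\alpha-1)+O\big((\alpha-1)^{3/2}\big)$.*

*(iv) As $\alpha\to\infty$, $F(\alpha)$ decreases to $f_\infty$.*

Thus $F$ lies above the GOE line for all $\alpha>3-2f_\infty$. If $\kappa<1/2$, it also does so immediately to the right of $\alpha=1$.

Parts (i) and (iv) show that the dimension in Theorem 2 is optimal. Outside a set of dimension arbitrarily close to $f_\infty$, every configuration has an intensity of at least $e^{-CL}$ in some eigenstate of the window.

The upper bound

$$
\mu_n([-\delta L,\delta L])\le e^{|b|\delta L}Z_n(b) \tag{8}
$$

is immediate. The main ingredient of the proof is a converse that is uniform in the configuration and in the fields.

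**Lemma 1.** *Let $a,\delta,\varepsilon>0$ and $\bar b=4a/\delta$. For all large $L$, uniformly in $n$ and the fields, the following holds. If $Z_n(b)>e^{-aL}$ for all $|b|\le\bar b$, then $\mu_n([-\delta L,\delta L])\ge e^{-(a+\varepsilon)L}$.*

*Proof.* Fix $0<\eta\le\delta/4$ with $\bar b\eta<\varepsilon/2$, and an integer $k\ge8M^2/\eta^2$. Cut the chain into $k$ blocks of at most $2L/k$ sites. Primes denote quantities of the cut chain.

By Eq. (A1), $\varphi(b)=L^{-1}\ln Z'_n(b)$ exceeds $-a-o(1)$ on $[-\bar b,\bar b]$. The function $\varphi(b)+\delta|b|/2$ vanishes at $0$ and is positive at $\pm\bar b$. It therefore has an interior minimizer $b_*$. There $u=-\partial_b\varphi(b_*)$ satisfies $|u|\le\delta/2$ and $b_*u\ge0$.

Under the tilted measure $e^{-b_*E}\mu'_n(dE)/Z'_n(b_*)$, the energy is a sum of $k$ independent block energies, each bounded by $2ML/k$. Its mean is $uL$ and its variance is at most $4M^2L^2/k$. It therefore lies within $\eta L$ of $uL$ with probability at least $1/2$. Undoing the tilt gives

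$$
\mu'_n\big([-\tfrac34\delta L,\tfrac34\delta L]\big)\ge\tfrac12Z'_n(b_*)e^{(b_*u-\bar b\eta)L}\ge e^{-(a+\varepsilon/2+o(1))L}.
$$

By Eq. (A2), for every $b>0$,

$$
\mu'_n\big([-\tfrac34\delta L,\tfrac34\delta L]\big)^{1/2}\le\mu_n([-\delta L,\delta L])^{1/2}+2e^{kK(b)-b\delta L/4}.
$$

Choose $b=4(a+\varepsilon)/\delta$. The last term is then negligible compared with the left side. ∎

*Proof of Theorem 3.* Write

$$
a=(\alpha-1)\ln2,\qquad\Phi_b(a)=\inf_{t\ge0}[\Psi(t,b)-ta],\qquad\Phi=\sup_b\Phi_b=F\ln2 .
$$

When we cut into blocks of fixed length $\ell$, one shorter block may remain. It affects only $O(1)$ terms.

**Existence of $\Psi$.** Let $\Psi_\ell(t)$ be the disorder mean of $\ell^{-1}\ln\sum_mZ_m(b)^{-t}$ for a chain of $\ell$ sites. Put $K_b=2K(b/2)$. By Eq. (A1) and the strong law of large numbers, the upper and lower limits in Eq. (6) lie within $tK_b/\ell$ of $\Psi_\ell(t)$. Letting $\ell\to\infty$ shows that $\Psi$ exists, and that

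$$
|\Psi_\ell(t)-\Psi(t,b)|\le tK_b/\ell. \tag{9}
$$

**Upper bound in (i).** Let $0<a''<a'<a$. If $p_\delta(n)\le\mathcal N^{-\alpha}$, Lemma 1 gives some $|b|\le4a'/\delta$ with $Z_n(b)\le e^{-a'L}$.

Since $|\partial_b\ln Z_n|\le ML$, we have $Z_n(b)\le e^{-a''L}$ for some $b$ in a finite grid independent of $L$ and $n$. For each grid point and each $t\ge0$,

$$
\#\{n:Z_n(b)\le e^{-a''L}\}\le e^{-ta''L}\sum_nZ_n(b)^{-t}.
$$

Optimizing $t$ bounds the count in Eq. (7) by $e^{L(\Phi(a'')+o(1))}$. This holds for every $\delta>0$. Now let $a''\uparrow a$.

**Lower bound in (i), and (ii).** Take $a'>a$ and $b$ with $\Phi_b(a')>-\infty$. Put $a_2=(a+a')/2$, and fix $\ell$ with $K_b/\ell<(a'-a)/2$. By Eq. (9),

$$
\Psi_\ell(t)-ta_2\ge\Phi_b(a')+t\,(a'-a_2-K_b/\ell).
$$

The left side therefore has a minimizer $t_*\ge0$. At this point $\partial_t\Psi_\ell(t_*)\ge a_2$, with equality if $t_*>0$.

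Draw the configuration of each block independently, with probability proportional to its block weight $Z(b)^{-t_*}$. For almost every sequence of fields, the law of large numbers gives three limits in probability:

- $-L^{-1}\ln Z'_n(b)\to\partial_t\Psi_\ell(t_*)\ge a_2$.
- $-L^{-1}\ln\mathrm{Prob}(n)\to\Psi_\ell(t_*)-t_*a_2\ge\Phi_b(a')$.
- The magnetization per site tends to zero, by symmetry under reversing all spins and fields.

Hence at least $e^{L(\Phi_b(a')-o(1))}$ configurations have magnetization $o(L)$ and $\ln Z_n(b)\le-(a_2-K_b/\ell-o(1))L$.

Flip $o(L)$ spins in each of them to reach zero magnetization. This map is at most $e^{o(L)}$-to-one. Each flip changes $\ln Z_n(b)$ by $O(1)$, as is seen by cutting the two adjacent bonds.

Since $a_2-K_b/\ell>a$, we obtain $c>0$ and a set $D$ of zero-magnetization configurations with

$$
|D|\ge e^{L(\Phi_b(a')-o(1))},\qquad Z_n(b)\le e^{-(a+3c)L}\quad(n\in D).
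$$

For $|b|\delta\le c$, Eq. (8) gives $\mu_n([-\delta L,\delta L])\le e^{-(a+2c)L}$ on $D$. In particular $p_\delta(n)\le\mathcal N^{-\alpha}$ there. Optimizing $b$ and letting $a'\downarrow a$ proves (i).

For (ii), sum the same bound over $D$ and use Markov's inequality. All but $\mathcal Ne^{-cL}$ eigenstates in the window have mean intensity on $D$ at most

$$
\mathcal N^{-1}e^{-(a+c)L}\le\mathcal N^{-\alpha}/2 .
$$

Each of these has intensity at most $\mathcal N^{-\alpha}$ on half of $D$. The eigenstates outside the window are an exponentially small fraction of the total.

**Slope (iii).** By Eq. (A4), uniformly for bounded $t$,

$$
\Psi(t,b)=\ln2+\frac{v_ob^2}2\Big(\frac{t^2}\kappa-t\Big)+O(|b|^3). \tag{10}
$$

For the lower bound choose $v_ob^2/2=a$. On $0\le t\le2\kappa$,

$$
\Psi(t,b)-ta=\ln2-\kappa a+\frac a\kappa(t-\kappa)^2+O(a^{3/2}).
$$

For small $a$, convexity in $t$ places the global minimum in this interval. Hence $\Phi(a)\ge\ln2-\kappa a-O(a^{3/2})$.

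For the upper bound define $b_1>0$ by $v_ob_1^2/2=5a$. If $|b|\le b_1$, taking $t=\kappa$ gives $\Phi_b(a)\le\ln2-\kappa a+O(a^{3/2})$.

If $|b|>b_1$, Jensen's inequality gives $Z_n(\pm b_1)\le Z_n(b)^{b_1/|b|}$, where $\pm$ is the sign of $b$. Therefore

$$
\Phi_b(a)\le\Psi\Big(\frac{\kappa b_1}{2|b|},b\Big)\le\Psi\Big(\frac\kappa2,\pm b_1\Big)=\ln2-\tfrac54\kappa a+O(a^{3/2}).
$$

This proves (iii).

**Plateau (iv).** Theorem 2 and the upper bound in (i) give $F\ge f_\infty$.

For the converse, cut $k\le L/\ell$ bonds to form blocks $B$ of length $\ell$. Let $E_\mp(B,\nu)$ be the lowest and highest energies of $B$ with $\nu$ up spins.

Exchanges connect all configurations of a block with the same $\nu$, and the sign of $J$ can be chosen freely. By the Perron–Frobenius theorem, both extremal eigenvectors are nondegenerate and have no zero coefficient. By compactness of the range of the fields, all their intensities are at least some $w_\ell\in(0,1)$.

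For a given $b$, choose the sign of $J$ so that $-bH$ has nonnegative off-diagonal entries. The exponential of such a matrix is monotone in its entries. We may therefore drop the spin-flip terms on the cut bonds and bound their diagonal terms by $|b|J_z/4$ each. With $\nu_B$ the number of up spins of $n$ in $B$, this gives

$$
\ln Z_n(b)\ge(k+1)\ln w_\ell+
\begin{cases}
-b\,\big[\sum_BE_-(B,\nu_B)+kJ_z/4\big],&b\ge0,\\[3pt]
|b|\,\big[\sum_BE_+(B,\nu_B)-kJ_z/4\big],&b\le0.
\end{cases} \tag{11}
$$

Placing all up spins at the left of a block shows that

$$
E_+(B,\nu)\ge\frac{J_z(\ell-3)}4-\frac32\max_{j\in B}\Big|\sum_{i\in B,\ i\le j}h_i\Big| .
$$

The maximum has mean $O(\sqrt\ell)$ by Doob's inequality. For large fixed $\ell$, the second bracket in Eq. (11) is therefore positive for every $n$, almost surely for large $L$.

It follows that $Z_n(b)>e^{-a_\ell L}$ for all $b$, with $a_\ell=(2/\ell)\ln(1/w_\ell)$, unless the first bracket is positive. By Lemma A3 and the strong law of large numbers, such an exceptional $n$ satisfies

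$$
\sum_B\ell\,g(\nu_B/\ell)\ge-\epsilon_\ell L,
$$

where $\epsilon_\ell\to0$ as $\ell\to\infty$. For any $\lambda\ge0$, the number of exceptional configurations is at most a constant times

$$
2^{\lambda\epsilon_\ell L}\Big[\sum_{\nu=0}^\ell\binom\ell\nu2^{\lambda\ell g(\nu/\ell)}\Big]^{L/\ell}
\le2^{L\left[\max_r(s+\lambda g)+\lambda\epsilon_\ell+\ell^{-1}\log_2(\ell+1)\right]} .
$$

Choose $\lambda$ nearly optimal in Eq. (3), and then $\ell$ large. This leaves at most $\mathcal N^{f_\infty+\varepsilon}$ exceptional configurations. By Lemma 1, all the others have $p_\delta(n)>\mathcal N^{-\alpha}$ once $(\alpha-1)\ln2>a_\ell$. Part (i) and the monotonicity of $F$ now give $F(\alpha)\le f_\infty+\varepsilon$ for large $\alpha$. ∎

## IV. Summary and discussion

We have obtained the thermodynamic limit of the small-amplitude multifractal spectrum of the wavefunction envelope, together with bounds on individual eigenstates. These results replace several finite-size extrapolations of Ref. [3]:

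- The negative-moment exponents diverge instead of approaching their GOE values.
- The spectrum stays above a positive plateau instead of following $(3-\alpha)/2$.
- At $W=1.8$ and $2.2$, the coefficient distribution stays non-Gaussian.
- The symmetry observed at $W=2.6$ can hold at most on a restricted range of $\alpha$.

Our findings support the conclusion of Ref. [3] that anomalous transport should not be attributed to multifractality. The structure found here is present at every $W$, including $W=0$, and both $\kappa$ and $f_\infty$ are static quantities. Its presence cannot signal subdiffusion or proximity to localization. It also does not depend on being close to an integrable point.

The results have three limitations. First, they do not determine the exponents of individual eigenstates for $q>0$, and they are compatible with $\tau_q=q-1$ there. Second, Eq. (7) is an equality for the envelope only. An individual eigenstate may have additional small coefficients, for instance from fluctuations about the envelope. Third, we have not estimated the system size at which the $L^2$ decay becomes visible.

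## Appendix: Auxiliary estimates

The first lemma is a form of Araki's theorem on imaginary-time evolution in one dimension [17]. Related estimates are used for large deviations in Ref. [18] and for energy distributions in Ref. [19].

**Lemma A1.** *Let $H'$ be obtained from $H$ by cutting $k$ bonds. There is a finite even function $K(b)$, nondecreasing in $|b|$ and independent of $L$ and the fields, such that $\|e^{bH}e^{-bH'}\|$ and $\|e^{bH'}e^{-bH}\|$ are at most $e^{kK(b)}$. Consequently,*

$$
|\ln Z_n(b)-\ln Z'_n(b)|\le2kK(b/2). \tag{A1}
$$

*For $b>0$ and $x'>x>0$, the spectral projectors $\Pi$ of $H$ and $\Pi'$ of $H'$ satisfy*

$$
\big\|\Pi'_{[-x,x]}\big(1-\Pi_{[-x',x']}\big)\big\|\le2e^{kK(b)-b(x'-x)}. \tag{A2}
$$

*Proof.* Write $H$ as a sum of two-site terms of norm at most $2M$, and let $v$ be a removed bond term. In the $j$-fold commutator of $H$ with $v$, let $a_{j,r}$ count the nested commutators whose support has been extended $r$ times. Then

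$$
a_{j+1,r}\le(r+1)a_{j,r}+2a_{j,r-1},\qquad\text{so}\qquad\sum_{j,r}a_{j,r}\frac{x^j}{j!}\le e^{x+2(e^x-1)} .
$$

With $x=4M|b|$, this bounds $\|e^{bH}ve^{-bH}\|/\|v\|$.

For one cut, $U=e^{bH}e^{-bH'}$ obeys $\partial_bU=e^{bH}ve^{-bH}U$, and Grönwall's inequality gives the norm bound. The reversed product is treated in the same way. Removing the bonds one at a time handles $k$ cuts.

Equation (A1) follows from $Z_n(b)=\|e^{-bH/2}|n\rangle\|^2$. For Eq. (A2), insert $e^{bH'}(e^{-bH'}e^{bH})e^{-bH}$ between $\Pi'_{[-x,x]}$ and $\Pi_{(x',\infty)}$. Reverse the sign of $b$ for the lower tail. ∎

The next lemma is a standard cluster expansion; see Ref. [20].

**Lemma A2.** *For small $|b|$, uniformly in $n$, $L$ and the fields,*

$$
\ln Z_n(b)=-bE_n+\tfrac12b^2V_n+O(|b|^3L). \tag{A3}
$$

*For $t$ in a bounded real interval,*

$$
\ln\sum_{n\in\{\pm1\}^L}Z_n(b)^{-t}=L\ln2+\frac{b^2}2\Big[\frac{t^2}4\sum_ih_i^2+(L-1)\Big(\frac{t^2J_z^2}{16}-tv_o\Big)\Big]+O(|b|^3L). \tag{A4}
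$$

*For each $\delta>0$, the fraction of levels outside $[-\delta L,\delta L]$ is exponentially small.*

*Proof.* Let $z_j$ be $Z_n(b)$ for the first $j$ sites, with $z_0=1$ and $b$ complex. Expand the exponential, and group the terms by the connected cluster of occurring bonds that contains site $j$. This gives $z_j=\sum_{r=1}^jw_{j,r}z_{j-r}$, where

$$
|w_{j,1}-1|\le e^{M|b|}-1,\qquad|w_{j,r}|\le e^{M|b|r}\big(e^{M|b|}-1\big)^{r-1}.
$$

In a fixed small disk, induction gives

$$
|z_j/z_{j-1}-1|\le|w_{j,1}-1|+\sum_{r\ge2}2^{r-1}|w_{j,r}|\le\tfrac12 .
$$

So $\ln Z_n$ is analytic there and bounded by $L$, and Cauchy's estimate yields Eq. (A3).

This argument applies to any product state and any bounded nearest-neighbor Hamiltonian. By Eq. (A3), the sum in Eq. (A4) equals an Ising partition function times $e^{-tb^2v_o(L-1)/2+O(|b|^3L)}$. Its fields are $tbh_i/2$ and its coupling is $tbJ_z/4+O(b^2)$. Dividing it by $2^L$ gives an expectation in the state polarized along $x$, so the same expansion proves Eq. (A4).

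Taking $t=-1$ gives $\operatorname{Tr}e^{-bH}\le2^Le^{Cb^2L}$. Chernoff's bound and $2^L\le(L+1)\mathcal N$ prove the last claim. ∎

**Lemma A3.** *Let $E_-(B,\nu)$ be the lowest energy of an interval $B$ of length $\ell$ with $\nu$ up spins. There is a constant $C_1$ with $|E_-(B,\nu+1)-E_-(B,\nu)|\le C_1$. There is a deterministic Lipschitz function $g(r)=g(1-r)$ such that*

$$
\max_\nu\big|E_-(B,\nu)/\ell-g(\nu/\ell)\big|\to0 .
$$

*The convergence holds in mean as $\ell\to\infty$. It also holds almost surely as $L\to\infty$, uniformly over intervals $B\subset[1,L]$ with $\ell\ge\sqrt L$. Moreover, $g(0)=J_z/4$ and*

$$
g(r)\ge J_z/4-(J+J_z)r-Wr(1-r).
$$

*Proof.* Let $\psi$ be a ground state of the block Hamiltonian $H_B$ with $\nu\ge1$ up spins and energy $E$. The commutator $[H_B,S_j^-]$ acts on at most three sites, has norm at most a constant $C$, and annihilates states with those sites all down. By the Cauchy–Schwarz inequality,

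$$
\sum_j\langle S_j^-\psi|(H_B-E)|S_j^-\psi\rangle\le\sum_j\|S_j^-\psi\|\,\|[H_B,S_j^-]\psi\|\le\sqrt3\,C\nu .
$$

Since $\sum_j\|S_j^-\psi\|^2=\nu$, we obtain $E_-(B,\nu-1)\le E+\sqrt3\,C$. Using $S_j^+$ gives the other direction.

Product trial states and this Lipschitz bound show that the disorder mean of $E_-(B,\lfloor r\ell\rfloor)$ is subadditive in $\ell$, up to a constant. Fekete's lemma gives the limit $g(r)$, and the Lipschitz bound makes the convergence uniform in $r$. Spin reversal gives the symmetry of $g$.

Changing one field changes $E_-$ by at most $W$. By McDiarmid's inequality, deviations from the mean larger than $\varepsilon\ell$ have probability at most $2e^{-2\varepsilon^2\ell/W^2}$. A union bound and the Borel–Cantelli lemma complete the convergence statements.

Finally, each bond term is bounded below by $J_z/4$ minus $(J+J_z)/2$ times the projector on antiparallel spins. At most $2\nu$ bonds are antiparallel. The field energy is at least the sum of the $\nu$ smallest fields minus $\frac12\sum_ih_i$. For $\nu/\ell\to r$ this is $-Wr(1-r)\ell+o(\ell)$. ∎
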